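\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,enumerate,amsmath,amssymb,amsthm,hyperref}

\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\scprod}[2]{\left\langle{#1},{#2}\right\rangle}
\newcommand{\R}{\mathbb{R}}\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Unbounded orbits of the web map]{Unbounded orbits of the web map
  in a weak magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

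\begin{abstract}
  We study the periodically kicked harmonic oscillator, or Zaslavsky
  web map. We prove that for every non-trivial periodic kick, however
  small its Chirikov parameter, and every sufficiently small rotation
  angle, rational or irrational, there are orbits that escape to
  infinity at linear speed. In fact, every slowly modulated harmonic
  oscillation is shadowed by a true orbit.

  The main tool is a theorem on the vertical deviations of the standard
  map driven by an arbitrary sequence of forces.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $g\colon\R\to\R$ be a $1$-periodic $C^1$ function with zero mean,
and let $R_\alpha$ be the clockwise rotation of $\R^2$ by an angle
$\alpha\in(0,\pi)$. The \emph{web map} is the area-preserving
diffeomorphism
\begin{displaymath}
  W(x,y):=R_\alpha\Big(x,\ y+\frac{g(x)}{\sin\alpha}\Big).
\end{displaymath}
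It describes a charged particle that gyrates in a uniform magnetic
field, proportional to $\alpha$, and is periodically kicked by a wave
packet. Taking first coordinates identifies the orbits of $W$ with the
solutions of
\begin{equation}
  \label{eq:web}
  x_{n+1}-2\cos(\alpha)\,x_n+x_{n-1}=g(x_n),\quad\forall n\in\Z.
\end{equation}
The classical choice is $g(x)=\frac{\kappa}{2\pi}\sin(2\pi x)$, and
$\kappa$ is called the \emph{Chirikov parameter}.

Without magnetic field, that is for $\alpha=0$, equation
\eqref{eq:web} is the standard map. If $\kappa$ is small, the invariant
curves given by Moser's theorem \cite{Moser} keep the velocity
$x_{n+1}-x_n$ bounded along each orbit. Numerically this persists up to
the threshold $\abs{\kappa}\approx 0.97$ \cite{Greene}.

For $\alpha>0$ Moser's theorem gives no bound at large amplitude,
because $R_\alpha$ has no twist and the kick does not flatten out at
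infinity. Zaslavsky, Zakharov, Sagdeev, Usikov and Chernikov
\cite{ZZSUC} predicted that the magnetic field removes the threshold.
According to them, for $\alpha=2\pi/q$ a \emph{stochastic web} with
$q$-fold symmetry carries particles to infinity, however weak the kick
is. There is a large physical and numerical literature on this
prediction; see \cite{ZSUC,Dana}. The rigorous situation depends on the
parameters:
\begin{enumerate}[(i)]
\item \label{enum:strong} when $\abs{\kappa}$ is large, unbounded
  orbits can be built for any $\alpha$ by the anti-integrable method of
  Aubry and Abramovici \cite{AubryAbramovici};
\item \label{enum:crystal} when $\alpha\in\{\pi/3,\pi/2,2\pi/3\}$, the
  map descends to a torus and rotation theory applies. For
  $\alpha=\pi/2$ it reduces to the symmetric kicked Harper map, and
  J\"ager, Koropecki and Tal \cite{JKT} proved that the rotation set has
  non-empty interior for every $\kappa\neq0$;
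\item \label{enum:other} for every other angle, $W$ preserves no lattice
  of translations. This includes the quasi-crystalline webs and all
  irrational frequencies. We know of no published proof that unbounded
  orbits exist for such an angle when $\kappa$ is below the threshold.
\end{enumerate}

Here we settle case \eqref{enum:other} for weak fields.
Theorem~\ref{thm:main} says that, for any $g\not\equiv0$ and $\rho>0$,
there is $c>0$ such that the following holds for all small $\alpha$:
whenever a sequence $(\zeta_n)$ in $\R^2$ satisfies
$\norm{\zeta_{n+1}-\zeta_n}\leq c/\alpha$, there is $z\in\R^2$ with
\begin{displaymath}
  \norm{W^n(z)-R_\alpha^n\zeta_n}\leq\frac{\rho}{\alpha^2},
  \quad\forall n\in\Z.
\end{displaymath}
No arithmetic condition on $\alpha$ is needed. It follows that there are
orbits of linear growth and no large invariant curves
(Corollary~\ref{cor:unbounded}). In particular, for each $\kappa\neq0$
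the $q$-fold web map has unbounded orbits for all but finitely many $q$.

The order of the quantifiers matters: the kick $g$ is fixed first, and
the admissible angles depend on it. We do not treat the limit
$\kappa\to0$ at a fixed non-crystalline angle.

To prove the theorem we move to a frame that follows a harmonic
oscillation. There, for short times, $W$ looks like a standard map driven
by a sequence of forces over which we have no control. For some of these
sequences invariant curves do block the motion. We show that they
disappear when almost any constant is added to the force
(Theorem~\ref{thm:ae}). The constant depends on the position in the
moving frame, so the obstacles are small and one can steer around them.

Several techniques come from earlier work. Invariant sets attached to an
end of the annulus go back to Birkhoff \cite{Birkhoff}. Addas-Zanata,
Garcia and Tal \cite{AGT} used them to study vertical deviations in Dehn
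twist classes. Kocsard and Pereira-Rodrigues \cite{KPR} used ordered
families of such sets in a skew-product that subtracts an irrational
drift. We also use Angenent's sub- and supersolutions \cite{Angenent} and
Hopf's integration of the Riccati equation \cite{Hopf}, in the discrete
form due to Bialy \cite{Bialy}. We prove everything we need from these
methods.

After the preliminaries of \S\ref{sec:prelim}, we introduce in
\S\ref{sec:driven} the driven standard map, its \emph{gain} and its
\emph{reachable sets}. In \S\ref{sec:ae} we show that the gain is large
for most drifts. In \S\ref{sec:shadowing} we return to the web map and
prove the shadowing theorem.

\section{Preliminaries and notations}
\label{sec:prelim}

\subsection{Sequences and measures}

We write $\T:=\R/\Z$ and $\A:=\T\times\R$. Lebesgue measure, in any
dimension, is denoted by $\Leb$. The fractional part of $t$ is
$\{t\}\in[0,1)$, and $t_+:=\max(t,0)$. For a real sequence $u$ we put
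\begin{displaymath}
  D^2u_n:=u_{n+1}-2u_n+u_{n-1}.
\end{displaymath}
We will often use the following comparison:
\begin{equation}
  \label{eq:comparison}
  u_n=v_n\ \text{ and }\ u_{n\pm1}\leq v_{n\pm1}
  \quad\Longrightarrow\quad D^2u_n\leq D^2v_n.
\end{equation}

From now on $g$ is a fixed $1$-periodic $C^1$ function with zero mean,
not identically zero, and $B:=1+\sup\abs{g}$. We also consider
$\check g(x):=-g(-x)$, which has the same properties.

\subsection{The rotating frame}
\label{sec:frame}

For $0<\alpha\leq1$ we set
\begin{displaymath}
  \eps:=2-2\cos\alpha,\qquad t_n:=n\alpha,\qquad e(t):=(\cos t,\sin t).
\end{displaymath}
Then $\alpha^2/2\leq\eps\leq\alpha^2$ and
$\alpha\leq\eps/\sin\alpha\leq2\alpha$. Equation \eqref{eq:web} reads
\begin{equation}
  \label{eq:web-eps}
  D^2x_n=g(x_n)-\eps x_n.
\end{equation}
The operator $D^2+\eps$ annihilates the sequences
$\scprod{z}{e(t_n)}$, for $z\in\R^2$. It sends the sequence
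$\sin(n_+\alpha)/\sin\alpha$ to the indicator function of $\{0\}$.

Let $x_n$ be the first coordinate of $W^n(z)$, and let
$\omega_n:=R_\alpha^{-n}W^n(z)$ be the position in the rotating frame.
Variation of constants gives
\begin{equation}
  \label{eq:duhamel}
  x_{n+m}=\scprod{\omega_n}{e(t_{n+m})}
  +\sum_{i=0}^{m-1}g(x_{n+i})\frac{\sin((m-i)\alpha)}{\sin\alpha},
  \quad\forall m\geq0.
\end{equation}
The last sum is at most $Bm^2$ in absolute value.

\subsection{Sub- and supersolutions}

A \emph{supersolution} of \eqref{eq:web-eps}, or of any equation of the
same form, is a sequence that satisfies it with $\leq$ in place of $=$.
\emph{Subsolutions} are defined with $\geq$.

\begin{proposition}[Angenent \cite{Angenent}]
  \label{pro:perron}
  If $\underline u\leq\overline u$ are a subsolution and a supersolution
  of \eqref{eq:web-eps} on $\Z$, then there is a solution $x$ with
  $\underline u\leq x\leq\overline u$.
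\end{proposition}

\begin{proof}
  With $\psi(t):=(2-\eps)t+g(t)$, subsolutions are the sequences such
  that $u_{n+1}+u_{n-1}\geq\psi(u_n)$. Let $x$ be the pointwise supremum
  of all subsolutions between $\underline u$ and $\overline u$. Since
  $\psi$ is continuous, $x$ is a subsolution.

  Suppose its inequality is strict at some $n$. Then
  $x_n<\overline u_n$, because otherwise
  $\psi(x_n)\geq\overline u_{n+1}+\overline u_{n-1}\geq x_{n+1}+x_{n-1}$.
  Increasing $x_n$ slightly gives a larger subsolution below
  $\overline u$, which is absurd.
\end{proof}

\subsection{Sections of planar sets}

The next statement is a simple case of the Efron--Stein inequality.

\begin{proposition}
  \label{pro:sections}
  Let $A\subset[0,\varrho]^2$ be compact, with
  $\varrho^2/3\leq\Leb(A)\leq2\varrho^2/3$. Then there are
  $i\in\{1,2\}$ and a set of numbers $b$, of measure at least
  $\varrho/20$, for which the section $A\cap\{z_i=b\}$ has length
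  between $\varrho/20$ and $19\varrho/20$.
\end{proposition}

\begin{proof}
  We may take $\varrho=1$. Let $p_i(b)$ be the length of the section.
  Choose $(x,y)$ and $(x',y')$ independently and uniformly in the square.
  If $\ind_A$ differs at these two points, then it differs at one of them
  and at $(x,y')$. Hence
  \begin{displaymath}
    \tfrac29\leq\Leb(A)\big(1-\Leb(A)\big)
    \leq\sum_{i=1}^2\int_0^1p_i(1-p_i)\,db.
  \end{displaymath}
  If the conclusion failed, each integral would be at most
  $\frac1{20}+\frac1{80}=\frac1{16}$.
\end{proof}

\section{The driven standard map}
\label{sec:driven}

Given a real sequence $a=(a_n)$, called the \emph{force}, we consider
\begin{equation}
  \label{eq:driven}
  D^2u_n=g(u_n)+a_n.
\end{equation}
The \emph{state} of a sequence $u$ at time $n$ is the point
$(u_{n-1}\bmod1,\,u_n-u_{n-1})\in\A$. Along a solution, the state at time
$n+1$ is the image of the state at time $n$ by $f_{a_n}$, where
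\begin{displaymath}
  f_b(x,y):=\big(x+y,\ y+g(x+y)+b\big).
\end{displaymath}
So \eqref{eq:driven} is a skew-product over the shift on forces.

Each $f_b$ preserves area and induces an area-preserving map of $\T^2$.
Consequently, if two consecutive terms of a solution are uniformly
distributed in $\T^2$, then every $u_n$ is uniformly distributed modulo
$1$. Adding an affine sequence with integer coefficients preserves both
solutions and supersolutions.

\subsection{The gain}

Let $I\subset\Z$ be a finite interval and $a\in\R^I$. The \emph{gain} of
$a$ is
\begin{displaymath}
  V_I(a):=\sup_u\sum_{n\in I}(D^2u_n-a_n),
\end{displaymath}
where $u$ ranges over the supersolutions of \eqref{eq:driven} on $I$.
These are defined on $I$ and on its two neighbouring indices. The gain
measures how far the velocity can deviate upwards from the drift imposed
by the force.

For an arbitrary sequence $p$, define
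\begin{displaymath}
  \varphi_n(p):=g(p_n)-\big\{g(p_n)+a_n-D^2p_n\big\}.
\end{displaymath}
This depends only on $p$ and $a$ modulo $1$, is upper semi-continuous in
$(p,a)$, and satisfies $\abs{\varphi_n}\leq B$. The number
$a_n+\varphi_n(p)$ is the largest one that is congruent to $D^2p_n$ and
does not exceed $g(p_n)+a_n$. This has two consequences. Every
supersolution $u$ satisfies $D^2u_n-a_n\leq\varphi_n(u)$. Conversely, for
every $p$ there is a supersolution $u$ with
\begin{equation}
  \label{eq:lift}
  u\equiv p\bmod1\quad\text{and}\quad D^2u_n=a_n+\varphi_n(p).
\end{equation}
Therefore $V_I(a)=\max_p\sum_{n\in I}\varphi_n(p)$.

\begin{proposition}
  \label{pro:gain}
  The gain has the following properties:
  \begin{enumerate}[(i)]
  \item \label{it:basic} $V_I$ is upper semi-continuous, $1$-periodic in
    each variable, and $0\leq V_I\leq B\,\#I$;
  \item \label{it:monotone} if $a'\geq a$, then
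    $V_I(a')\geq V_I(a)-\sum_{n\in I}(a'_n-a_n)$;
  \item \label{it:glue} given finitely or infinitely many consecutive
    finite intervals $I_j$, there is a sequence $p$ such that
    $\sum_{n\in I_j}\varphi_n(p)\geq V_{I_j}(a)-4B$ for every $j$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  In \eqref{it:basic} only $V_I\geq0$ needs a proof. For solutions the sum
  defining $V_I$ is $\sum g(u_n)$, whose average over initial conditions
  in $\T^2$ is zero.

  Item \eqref{it:monotone} holds because a supersolution for $a$ is also
  one for $a'$.

  For \eqref{it:glue}, let $p$ agree on each $I_j$ with a maximizer for
  $V_{I_j}(a)$. Only the first and the last terms of each sum can change,
  each by at most $2B$.
\end{proof}

\subsection{Reachable sets from the lower end}
\label{sec:reachable}

Let $a=(a_n)_{n\geq0}$. Write $V_n(a):=V_{\{0,\dots,n-1\}}(a)$ and
$\bar a_n:=a_0+\dots+a_{n-1}$. The \emph{reachable set}
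$A_n(a)\subset\A$ consists of the states at time $n$ of those
supersolutions on $\{0,\dots,n-1\}$ that satisfy $u_0-u_{-1}\leq0$.

Thus $A_0=\T\times(-\infty,0]$, and $A_{n+1}$ is the set of points lying
vertically below, or at, a point of $f_{a_n}(A_n)$. These sets are closed
and increase with $a$. With $C_1:=4B+1$, for $n\geq1$ we have
\begin{equation}
  \label{eq:oscillation}
  \T\times(-\infty,\bar a_n+V_n(a)-C_1]\subset A_n(a)\subset
  \T\times(-\infty,\bar a_n+V_n(a)].
\end{equation}
The second inclusion is clear. For the first, take a maximizer $p$ and
replace $p_{n-1}$ by any prescribed value. This lowers
$\sum\varphi_k(p)$ by at most $4B$. Then apply \eqref{eq:lift},
normalizing so that $u_0-u_{-1}\in(-1,0]$.

If a Borel set $A\subset\A$ is bounded above and contains a neighbourhood
of the lower end, its \emph{signed area} is
\begin{displaymath}
  [A]:=\Leb\big(A\cap\{y>0\}\big)-\Leb\big(\{y<0\}\setminus A\big).
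\end{displaymath}
The map $f_b$ is a horizontal shear followed by a vertical shear of mean
$b$, so $[f_b(A)]=[A]+b$. We define
\begin{displaymath}
  \Gamma_n(a):=[A_n(a)]-\bar a_n.
\end{displaymath}
By \eqref{eq:oscillation}, $V_n-C_1\leq\Gamma_n\leq V_n$. Moreover, if
$F:=f_{a_{n+L-1}}\circ\dots\circ f_{a_n}$, then $F(A_n)\subset A_{n+L}$
and
\begin{equation}
  \label{eq:increment}
  \Gamma_{n+L}(a)-\Gamma_n(a)=\Leb\big(A_{n+L}\setminus F(A_n)\big)\geq0.
\end{equation}

\subsection{Tracking a prescribed sequence}

Any sequence that demands less acceleration than the gain provides can be
followed by a supersolution.

\begin{proposition}
  \label{pro:tracking}
  For each $N\in\N$ there is $C_2=C_2(N,B)$ with the following property.
  Partition $\Z$ into intervals $I_j$ of length $N$, and suppose that
  $a,Y\in\R^\Z$ satisfy
  \begin{displaymath}
    D^2Y_n-a_n\leq\frac{V_{I_j}(a)-C_1}{N},\quad
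    \forall j\in\Z,\ \forall n\in I_j.
  \end{displaymath}
  Then \eqref{eq:driven} has a supersolution $u$ on $\Z$ with
  $Y\leq u\leq Y+C_2$.
\end{proposition}

\begin{proof}
  Take $p$ as in Proposition~\ref{pro:gain}\eqref{it:glue}, let $u^0$ be
  given by \eqref{eq:lift}, and put $Z:=Y-u^0$. For $n\in I_j$ we have
  \begin{displaymath}
    D^2Z_n\leq\frac{V_{I_j}(a)-C_1}{N}-\varphi_n(p)\leq2B.
  \end{displaymath}
  The middle expression sums to at most $-1$ over each $I_j$. Hence the
  sum of $D^2Z_n$ over any interval of length $i$ is at most $C_3-i/N$,
  where $C_3:=4BN+2$.

  Fix $m\in\Z$ and an integer $d$ with $\abs{Z_{m+1}-Z_m-d}\leq1$. Summing
  the previous estimate to the right and to the left of $m$ gives
  \begin{displaymath}
    Z_n-Z_m-d(n-m)\leq C_4:=\sum_{i\geq0}\big(C_3+1-i/N\big)_+,
    \quad\forall n\in\Z.
  \end{displaymath}
  So $Z$ lies below an affine sequence with integer coefficients whose
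  value at $m$ is at most $Z_m+C_4+1$.

  Let $k$ be the infimum of all affine sequences with integer coefficients
  that lie above $Z$. Then $k$ is integer-valued and concave, and
  $Z\leq k\leq Z+C_4+1$. Since $g$ is $1$-periodic, $u:=u^0+k$ is a
  supersolution.
\end{proof}

\section{Vertical deviations for almost every drift}
\label{sec:ae}

The gain can be bounded, as happens when $a=0$ and $g$ is smooth and
small. In this section we show that this is exceptional within each
family $a+b:=(a_n+b)$, where $b\in\R$.

\subsection{Conjugate points}

We first find a disc that a reachable set cannot enter without swallowing
it a bounded time later.

\begin{proposition}
  \label{pro:disc}
  There are $L\in\N$ and $\lambda\in(0,1/2]$ with the following property.
  For every $a\in\R^L$, indexed by $0\leq n<L$, there is a closed round
  disc $\Delta\subset\A$ of area $\lambda$ such that, whenever
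  $\norm{a'-a}_\infty\leq\lambda$ and $P,P'\in\Delta$, some supersolution
  for the force $a'$ has state $P$ at time $0$ and state
  $f_{a'_{L-1}}\circ\dots\circ f_{a'_0}(P')$ at time $L$. The same is true
  of every integer vertical translate of $\Delta$.
\end{proposition}

\begin{proof}
  First fix an infinite force $a=(a_n)_{n\geq0}$. Regard solutions as
  functions of $(u_0,u_1)$, and let $J_n:=\partial u_n/\partial u_1$.
  These are continuous functions on $\T^2$, with $J_0=0$, $J_1=1$ and
  \begin{displaymath}
    J_{n+1}+J_{n-1}=\big(2+g'(u_n)\big)J_n.
  \end{displaymath}

  We claim that some $J_m$ takes a negative value. Otherwise $J_n>0$ for
  all $n\geq1$, since a first zero would be followed by a negative term.
  The ratios $\mu_n:=J_{n+1}/J_n$ then satisfy $\mu_1=2+g'(u_1)$ and
  \begin{equation}
    \label{eq:riccati}
    \mu_n+\mu_{n-1}^{-1}=2+g'(u_n),\quad\forall n\geq2.
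  \end{equation}
  Since $u_n$ is uniformly distributed modulo $1$, integration over $\T^2$
  gives
  \begin{displaymath}
    \int\mu_{n-1}-\int\mu_n
    =\int\big(\mu_{n-1}+\mu_{n-1}^{-1}-2\big)\geq0.
  \end{displaymath}
  The left-hand sides have sum at most $\int\mu_1=2$, so $\mu_n\to1$ in
  measure. By \eqref{eq:riccati}, $g'(u_n)\to0$ in measure. This forces
  $g'\equiv0$, a contradiction.

  By the claim there are $m\geq2$ and solutions $u^*,v$ with $v_0=u^*_0$,
  $v_1<u^*_1$ and $v_m>u^*_m$. Increasing $v_0$ slightly, we may assume
  that $v_0>u^*_0$ and that the other two inequalities still hold.

  Now let $a'$ be close to $a$ on $\{0,\dots,m\}$, and let $P,P'$ be close
  to the state of $u^*$ at time $0$. Let $u,u'$ be the solutions for $a'$
  that start from $P,P'$ and are close to $u^*$ at times $-1$ and $0$. Let
  $v'$ be the solution for $a'$ with $v'_0=v_0$ and $v'_1=v_1$. By
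  continuity,
  \begin{displaymath}
    u_0<v'_0,\qquad v'_1<\min(u_1,u'_1),\qquad u'_m<v'_m.
  \end{displaymath}
  Define
  \begin{displaymath}
    w_n:=
    \begin{cases}
      u_n,&\text{if } n\leq0;\\
      \min(v'_n,u'_n),&\text{if } 1\leq n\leq m;\\
      u'_n,&\text{if } n>m.
    \end{cases}
  \end{displaymath}
  At each $n\geq0$, the sequence $w$ agrees with one of the three
  solutions, and that solution lies above $w$ at $n\pm1$. By
  \eqref{eq:comparison}, $w$ is a supersolution. It has the state of $u$
  at time $0$, and the state of $u'$ at every time $L>m$.

  So the statement holds, with one disc and any $L>m$, for all forces in a
  neighbourhood of $a$. The property is unchanged when integers are added
  to the $a_n$. Compactness of $\T^\N$ therefore gives uniform $L$ and
  $\lambda$. The last assertion follows by adding affine sequences with
  integer coefficients.
\end{proof}

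\subsection{Unbounded gain}

\begin{theorem}
  \label{thm:ae}
  For every force $a=(a_n)_{n\geq0}$ and Lebesgue almost every $b\in\R$,
  we have $V_n(a+b)\to+\infty$ as $n\to\infty$.
\end{theorem}

\begin{proof}
  Write $\Gamma_n(b):=\Gamma_n(a+b)$. This is measurable in $b$, because
  $nb+\Gamma_n(b)$ is monotone. It is non-decreasing in $n$, by
  \eqref{eq:increment}. Since $V_n\geq\Gamma_n$, it is enough to show that
  $\Gamma_n(b)\to+\infty$ almost everywhere.

  Suppose not. By countable additivity there are a set $E$ of positive
  measure, a number $\Gamma$ and $n_0\in\N$ such that
  \begin{equation}
    \label{eq:frozen}
    \Gamma\leq\Gamma_n(b)\leq\Gamma+\lambda/4,\quad
    \forall b\in E,\ \forall n\geq n_0.
  \end{equation}
  Let $b_0$ be a density point of $E$. For a large enough $n\geq n_0$ we
  can choose points $b_1<\dots<b_k$ in $E\cap[b_0-\lambda,b_0+\lambda]$
  with
  \begin{displaymath}
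    n(b_{i+1}-b_i)\leq\lambda/4\quad\text{and}\quad
    n(b_k-b_1)\geq2C_1+4.
  \end{displaymath}
  The sets $A^i:=A_n(a+b_i)$ increase with $i$, and
  $[A^i]=\bar a_n+nb_i+\Gamma_n(b_i)$. So \eqref{eq:frozen} gives
  \begin{equation}
    \label{eq:small-steps}
    \Leb(A^{i+1}\setminus A^i)\leq\lambda/2
    \quad\text{and}\quad[A^k]-[A^1]\geq2C_1+3.
  \end{equation}

  Let $\Delta$ be the disc given by Proposition~\ref{pro:disc} for the
  force $(a_{n+j}+b_0)_{0\leq j<L}$. Its diameter is less than $1$. By
  \eqref{eq:oscillation} and \eqref{eq:small-steps}, after an integer
  vertical translation $\Delta$ is disjoint from $A^1$ and contained in
  $A^k$. Let $i$ be the largest index with $A^i\cap\Delta=\emptyset$. Then
  $A^{i+1}$ meets $\Delta$, while
  $\Leb(\Delta\setminus A^{i+1})\geq\lambda/2$.

  Put $b:=b_{i+1}$, and let $F$ be the composition in \eqref{eq:increment}
  for the force $a+b$. Starting from a point of $A^{i+1}\cap\Delta$,
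  Proposition~\ref{pro:disc} shows that $F(\Delta)\subset A_{n+L}(a+b)$.
  Hence
  \begin{displaymath}
    \Gamma_{n+L}(b)-\Gamma_n(b)\geq
    \Leb\big(F(\Delta\setminus A^{i+1})\big)\geq\lambda/2,
  \end{displaymath}
  which contradicts \eqref{eq:frozen}.
\end{proof}

Compactness and gluing now give a uniform linear bound.

\begin{proposition}
  \label{pro:uniform}
  For every $\delta>0$ there are $\gamma_0>0$ and $N_0\in\N$ such that,
  for every interval $I$ of length $N\geq N_0$ and every $a\in\R^I$,
  \begin{displaymath}
    \Leb\big\{b\in[0,1]:V_I(a+b)<\gamma_0N\big\}\leq\delta.
  \end{displaymath}
\end{proposition}

\begin{proof}
  We first show that there is $n\in\N$ such that
  \begin{equation}
    \label{eq:one-block}
    \Leb\big\{b\in[0,1]:V_n(a+b)<16B\big\}\leq\delta/2,\quad\forall a.
  \end{equation}
  Otherwise, for each $k$ there is a force $a^k$ with values in $[0,1]$
  that violates \eqref{eq:one-block} for $n=k$. Along a subsequence, $a^k$
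  converges pointwise to a force $a$. By Theorem~\ref{thm:ae} there is $n$
  such that $V_n(a+b)\geq24B+1$ for all $b\in[0,1]$ outside a set of
  measure $\delta/2$.

  For large $k$ in the subsequence we have
  $a\leq a^k+\frac1{2n}\leq a+\frac1n$ on $\{0,\dots,n-1\}$.
  Proposition~\ref{pro:gain} then gives
  \begin{displaymath}
    V_k\big(a^k+b+\tfrac1{2n}\big)\geq
    V_n\big(a^k+b+\tfrac1{2n}\big)-8B\geq V_n(a+b)-1-8B.
  \end{displaymath}
  The gain is periodic in $b$, so this contradicts the choice of $a^k$.

  Now let $N\geq4n$. Split $I$ into $m:=\lfloor N/n\rfloor$ blocks of
  length $n$ and a remainder. By \eqref{eq:one-block} and Markov's
  inequality, for $b$ outside a set of measure $\delta$ at least half of
  the blocks have gain $16B$ or more. For such $b$,
  Proposition~\ref{pro:gain} gives
  \begin{displaymath}
    V_I(a+b)\geq8Bm-4B(m+1)\geq2BN/n.\qedhere
  \end{displaymath}
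\end{proof}

We need this estimate in both directions and in a robust form. Write
$V^+_I:=V_I$, and let $V_I^-(a)$ be the gain of the force $-a$ for the
function $\check g$. The reflection $u\mapsto-u$ shows that $V^-_I$ plays
for subsolutions the role that $V^+_I$ plays for supersolutions.

We say that $a\in\R^I$ is \emph{$\gamma$-flexible} when
\begin{displaymath}
  V_I^\pm(a')\geq\gamma\,\#I
  \quad\text{for every $a'$ with }\norm{a'-a}_\infty\leq\gamma.
\end{displaymath}
By upper semi-continuity this is a closed condition on $a$. If $a$ is
$2\gamma$-flexible and $\norm{a'-a}_\infty\leq\gamma$, then $a'$ is
$\gamma$-flexible.

\begin{corollary}
  \label{cor:flexible}
  For every $\delta>0$ there are $\gamma>0$ and $N_0\in\N$ such that, for
  every interval $I$ of length at least $N_0$ and every $a\in\R^I$,
  \begin{displaymath}
    \Leb\big\{b\in[0,1]:a+b\text{ is not $2\gamma$-flexible}\big\}
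    \leq\delta.
  \end{displaymath}
  Any smaller $\gamma>0$ has the same property.
\end{corollary}

\begin{proof}
  Apply Proposition~\ref{pro:uniform} with $\delta/2$ to $g$ and to
  $\check g$, obtaining common constants $\gamma_0,N_0$. Let
  $\gamma\leq\gamma_0/6$. For $b$ outside a set of measure $\delta$, both
  $V_I^+(a+b-2\gamma)$ and $V_I^-(a+b+2\gamma)$ are at least
  $6\gamma\,\#I$. By Proposition~\ref{pro:gain}\eqref{it:monotone}, $a+b$
  is then $2\gamma$-flexible.
\end{proof}

\section{Shadowing and unbounded orbits}
\label{sec:shadowing}

We return to the web map. For $k\in\Z$, we call the time interval
$[k\pi-\frac\pi4,k\pi+\frac{3\pi}4)$ the $k$-th \emph{epoch}. Most of this
section is devoted to the following scalar form of the main result.

\begin{theorem}
  \label{thm:scalar}
  For every $\varrho\in(0,1/2]$ there are $c_0\in(0,\varrho]$ and
  $\alpha_0>0$ with the following property. If $0<\alpha<\alpha_0$ and
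  $(\chi_k)_{k\in\Z}$ is a sequence in $\R^2$ with
  $\norm{\chi_{k+1}-\chi_k}\leq c_0$, then \eqref{eq:web} has a solution
  $x$ such that
  \begin{displaymath}
    \abs{\eps x_n-\scprod{\chi_k}{e(t_n)}}\leq2\varrho
    \quad\text{whenever $t_n$ lies in the $k$-th epoch.}
  \end{displaymath}
\end{theorem}

The proof occupies \S\S\ref{sec:constants}--\ref{sec:barriers}. We first
find a path in the rotating frame along which the force is flexible often
enough. We then build a subsolution and a supersolution around that path.

\subsection{Constants and time scales}
\label{sec:constants}

Let $\ell:=\pi/400$. The remaining constants are chosen in this order:
\begin{enumerate}[(a)]
\item $\delta:=\varrho/160$, and $\gamma\leq\varrho/2$ and $N_0$ are given
  by Corollary~\ref{cor:flexible} for $\delta$;
\item $\sigma:=\min(\gamma/3,\ell/6)$, $s:=\gamma\sigma^2/4$ and
  $c_0:=s/160$;
\item $\delta':=s\varrho/128000$, and $\gamma'\leq\gamma$ and $N_0'$ are
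  given by Corollary~\ref{cor:flexible} for $\delta'$;
\item $\beta:=\gamma'\ell/24$, and $N$ is an integer with
  $N\geq\max(N_0,N'_0,2C_1/\beta)$;
\item $\alpha_0$ is so small that $N\alpha\leq\min(\sigma/6,\gamma')$ and
  $\eps\,C_2(N,B)\leq\beta/2$ for all $\alpha<\alpha_0$.
\end{enumerate}

Fix $\alpha<\alpha_0$ and the sequence $(\chi_k)$. We use three kinds of
intervals.
\begin{itemize}
\item The \emph{windows} are the sets
  $\{jN,\dots,jN+N-1\}\subset\Z$. A window \emph{lies in} a time interval
  if the times $t_n$ of all its indices do.
\item The \emph{slots} are the time intervals $[m\ell,(m+1)\ell)$. Each
  epoch consists of $400$ slots.
\item The two \emph{gates} of the $k$-th epoch are the time intervals
  $[t^*,t^*+3\sigma]$, with $t^*=k\pi$ and $t^*=k\pi+\pi/2$.
\end{itemize}
Gates are disjoint from the open second halves of slots. Since
$N\alpha\leq\sigma/6$, the following counting fact holds:
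\begin{equation}
  \label{eq:counting}
  \parbox{0.8\textwidth}{if a time interval has length $\tau\geq\sigma$,
    any family comprising at least half of the windows lying in it
    contains at least $\tau/(3\alpha)$ indices.}
\end{equation}
Indeed, at least $\tau/(N\alpha)-2$ windows lie in such an interval.

\subsection{Safe and mobile points}

Near the oscillation $\eps^{-1}\scprod{z}{e(t_n)}$, the restoring force in
\eqref{eq:web-eps} is close to
\begin{displaymath}
  a(z)_n:=-\scprod{z}{e(t_n)}.
\end{displaymath}
We call a window $I$ \emph{$\gamma$-flexible for $z$} when $a(z)|_I$ is
$\gamma$-flexible, and likewise for $\gamma'$.

Consider the squares $Q_k:=\chi_k+[0,\varrho]^2$. In the $k$-th epoch, a
point $z\in Q_k$ is called
\begin{itemize}
\item \emph{safe} if, for each slot of the epoch, at least half of the
  windows lying in its open second half are $\gamma'$-flexible for $z$;
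\item \emph{mobile} if, for one of the two gates, at least half of the
  windows lying in its first third, and at least half of those lying in
  its last third, are $\gamma$-flexible for $z$.
\end{itemize}
Both conditions define compact sets.

\begin{proposition}
  \label{pro:safe-mobile}
  In each epoch the following hold:
  \begin{enumerate}[(i)]
  \item the points of $Q_k$ that are not safe have area at most
    $800\delta'$;
  \item for each $i\in\{1,2\}$, and all $b\in[0,\varrho]$ outside a set of
    measure $4\delta$, every point of the segment
    $\{z\in Q_k:(z-\chi_k)_i=b\}$ is mobile.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Note that $\norm{z-\chi_k}\leq1$ on $Q_k$.

  Let $I$ be a window starting at time $t$. On $I$, the force $a(z)$
  differs from $a(\chi_k)-\scprod{z-\chi_k}{e(t)}$ by at most
  $N\alpha\leq\gamma'$. So, by Corollary~\ref{cor:flexible}, $I$ is
  $\gamma'$-flexible for $z$ unless $\scprod{z-\chi_k}{e(t)}$ belongs to a
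  $1$-periodic set of measure at most $\delta'$ per period. The square
  $Q_k$ has diameter less than $1$, so the exceptional points have area at
  most $\delta'$. By Markov's inequality each slot excludes area at most
  $2\delta'$. This proves (i).

  For (ii), take the gate for which $e(t^*)$ is, up to sign, the $i$-th
  coordinate vector. Throughout this gate, $a(z)$ differs from
  $a(\chi_k)\mp(z-\chi_k)_i$ by at most $3\sigma\leq\gamma$. So each window
  in the gate is $\gamma$-flexible for all points of the segment, except
  for a set of $b$ of measure at most $\delta$. By Markov's inequality each
  of the two thirds excludes measure at most $2\delta$.
\end{proof}

\subsection{Paths in the rotating frame}

A \emph{move} of the $k$-th epoch is a pair $(z,z')$ of safe points of
$Q_k$ such that either $z'=z$, or $z$ is mobile and $\norm{z'-z}\leq s$.
The moves of each epoch form a compact set.

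\begin{proposition}
  \label{pro:path}
  There is a sequence $(z_k)_{k\in\Z}$ such that $(z_k,z_{k+1})$ is a move
  of the $k$-th epoch for every $k$.
\end{proposition}

\begin{proof}
  Let $K\subset Q_k$ be compact with $\Leb(K)\geq\varrho^2/2$. Let
  $K^\sharp$ be the compact set of points $z'\in Q_{k+1}$ such that
  $(z,z')$ is a move for some $z\in K$. We claim that
  $\Leb(K^\sharp)\geq\varrho^2/2$.

  Let $K'$ be the set of safe points of $K$. Let $K''$ be the union of
  $K'$ with all points of $Q_k$ at distance at most $s$ from a mobile
  point of $K'$. We first show that
  \begin{equation}
    \label{eq:growth}
    \Leb(K'')\geq\frac{\varrho^2}{2}-800\delta'+\frac{s\varrho}{40}.
  \end{equation}
  This is clear if $\Leb(K')>2\varrho^2/3$. Otherwise
  Proposition~\ref{pro:sections} applies to $K'$, since
  $\Leb(K')\geq\varrho^2/2-800\delta'\geq\varrho^2/3$.

  Discard from the resulting family of parallel segments the exceptional
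  ones of Proposition~\ref{pro:safe-mobile}(ii). The remaining segments
  have transverse measure at least $\varrho/20-4\delta=\varrho/40$, and
  consist of mobile points. On each of them $K'$ is non-empty and misses a
  set of length at least $\varrho/20\geq s$. So its $s$-neighbourhood
  within the segment is longer by at least $s$. Fubini's theorem gives
  \eqref{eq:growth}.

  Now $K^\sharp$ consists of the safe points of $K''$ that belong to
  $Q_{k+1}$, and $\Leb(Q_k\setminus Q_{k+1})\leq2c_0\varrho$. Therefore
  \begin{displaymath}
    \Leb(K^\sharp)\geq\frac{\varrho^2}{2}-1600\delta'-2c_0\varrho
    +\frac{s\varrho}{40}=\frac{\varrho^2}{2},
  \end{displaymath}
  as claimed.

  Iterating the claim from $K=Q_{-m}$ gives a chain of moves through the
  epochs $-m,\dots,m$, for every $m$. A diagonal argument finishes the
  proof.
\end{proof}

\subsection{Barriers around a path}
\label{sec:barriers}

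Fix a path $(z_k)$ as in Proposition~\ref{pro:path}. In each epoch with
$z_{k+1}\neq z_k$, select a gate that makes $z_k$ mobile. The
\emph{current point} in the $k$-th epoch is $z_k$ until the end of the
selected gate and $z_{k+1}$ afterwards. If no gate is selected, it is
$z_k$ throughout. In all cases the current point is safe.

We work with sequences multiplied by $\eps$, and with the operator
\begin{displaymath}
  \Lambda\xi_n:=\eps^{-1}D^2\xi_n+\xi_n.
\end{displaymath}
It annihilates the sequences $\scprod{z}{e(t_n)}$, and
\eqref{eq:comparison} also holds with $\Lambda$ in place of $D^2$.

\begin{proposition}
  \label{pro:gates}
  There are sequences $\xi^-\leq\xi^+$, and a union $\mathcal G$ of windows
  lying in selected gates and $\gamma$-flexible for the current point $z$,
  such that:
  \begin{enumerate}[(i)]
  \item $\xi^\pm_n=\scprod{z}{e(t_n)}$ outside the selected gates, and
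    $\abs{\xi_n^\pm-\scprod{z}{e(t_n)}}\leq\gamma/2$ inside them;
  \item $\Lambda\xi^+\leq\gamma\ind_{\mathcal G}$ and
    $\Lambda(-\xi^-)\leq\gamma\ind_{\mathcal G}$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Outside the selected gates, define $\xi^\pm$ by (i). Let
  $[t^*,t^*+3\sigma]$ be the selected gate of the $k$-th epoch, and put
  \begin{displaymath}
    X_n:=\scprod{z_k}{e(t_n)},\qquad X'_n:=\scprod{z_{k+1}}{e(t_n)}.
  \end{displaymath}
  Then $\abs{X-X'}\leq s$. Let $P$ and $P'$ be the unions of the windows
  that are $\gamma$-flexible for $z_k$ and lie in the first and in the last
  third of the gate, respectively. By \eqref{eq:counting}, each of them has
  between $\sigma/(3\alpha)$ and $2\sigma/\alpha$ elements.

  For $n$ in the gate or adjacent to it, define
  \begin{displaymath}
    r_n:=\frac{\gamma\eps}{\sin\alpha}\sum_{m\in P}
    \sin\big((n-m)_+\alpha\big),\qquad
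    r'_n:=\frac{\gamma\eps}{\sin\alpha}\sum_{m\in P'}
    \sin\big((m-n)_+\alpha\big).
  \end{displaymath}
  By \S\ref{sec:frame}, $\Lambda r=\gamma\ind_P$ and
  $\Lambda r'=\gamma\ind_{P'}$ in the gate. All the angles that occur lie
  in $[0,4\sigma]$, where $0.9\,t\leq\sin t\leq t$. Hence
  $r,r'\leq16\gamma\sigma^2\leq\gamma/2$, and
  \begin{displaymath}
    r_n\geq\frac{\gamma\sigma}4\,(t_n-t^*-\sigma)_+,\qquad
    r'_n\geq\frac{\gamma\sigma}4\,(t^*+2\sigma-t_n)_+.
  \end{displaymath}
  In particular $r+r'\geq s$. We set
  \begin{displaymath}
    \xi^+:=\min(X+r,\ X'+r'),\qquad\xi^-:=\max(X-r,\ X'-r').
  \end{displaymath}
  Since $r+r'\geq\abs{X-X'}$, we get $\xi^-\leq\xi^+$. Also
  $\abs{\xi^\pm-X}\leq\gamma/2$.

  At the first index of the gate and at the preceding one, $r=0$ and
  $r'\geq s$, so $\xi^\pm=X$. In the same way $\xi^\pm=X'$ at the last index
  of the gate and at the following one. Thus the definitions inside and
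  outside the gate match, and $\Lambda\xi^\pm=0$ outside the gates. Inside
  them, (ii) follows from \eqref{eq:comparison}, with $\mathcal G$ the union
  of all the sets $P$ and $P'$.
\end{proof}

To apply Proposition~\ref{pro:tracking} we need some slack in these
inequalities. The safe windows provide it.

\begin{proposition}
  \label{pro:cushion}
  There are a sequence $w$ with $0\leq w\leq\beta/2$, and a union
  $\mathcal S$ of windows disjoint from the gates and $\gamma'$-flexible for
  the current point, such that
  $\Lambda w\leq\gamma'\ind_{\mathcal S}-\beta$.
\end{proposition}

\begin{proof}
  Let $P_m$ be the union of the windows that lie in the open second half of
  the $m$-th slot and are $\gamma'$-flexible for the current point. By
  safety and \eqref{eq:counting}, $\#P_m\geq\ell/(6\alpha)$. Put
  $\mathcal S:=\bigcup_mP_m$ and
  \begin{displaymath}
    q^m_n:=\frac1{\#P_m}\sum_{i\in P_m}\abs{t_n-t_i}-(t_n-m\ell)^2+3\ell.
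  \end{displaymath}
  Suppose that $\tau:=\abs{t_n-m\ell}\leq10\ell$. Then $\tau^2\leq\ell$, and
  so
  \begin{equation}
    \label{eq:bowl}
    \tau+\ell\leq q_n^m\leq\tau+4\ell\leq1.
  \end{equation}
  Moreover $D^2q^m=\frac{2\alpha}{\#P_m}\ind_{P_m}-2\alpha^2$. Since
  $\alpha^2/2\leq\eps\leq\alpha^2$, in this range we get
  \begin{displaymath}
    \Lambda q^m_n\leq\frac{24}{\ell}\,\ind_{P_m}(n)-1.
  \end{displaymath}

  Now define
  \begin{displaymath}
    w_n:=\beta\min\big\{q^m_n:\abs{t_n-m\ell}\leq10\ell\big\}.
  \end{displaymath}
  Taking the slot that contains $t_n$ in \eqref{eq:bowl} gives
  $0\leq w_n\leq5\ell\beta\leq\beta/2$. By \eqref{eq:bowl} again, the
  minimum is attained at some $m$ with $\abs{t_n-m\ell}\leq4\ell$. This $m$
  also takes part in the minima at $n\pm1$. So \eqref{eq:comparison} gives
  $\Lambda w_n\leq\beta\Lambda q^m_n$, and $24\beta/\ell=\gamma'$.
\end{proof}

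\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
  Put
  \begin{displaymath}
    Y^\pm:=\eps^{-1}(\xi^\pm\pm w),\qquad a^+:=-\eps Y^+-\beta/2,\qquad
    \Phi:=\gamma\ind_{\mathcal G}+\gamma'\ind_{\mathcal S}.
  \end{displaymath}
  Then $Y^-\leq Y^+$. By Propositions~\ref{pro:gates}
  and~\ref{pro:cushion},
  \begin{equation}
    \label{eq:demand}
    D^2Y^+-a^+=\Lambda(\xi^++w)+\beta/2\leq\Phi-C_1/N.
  \end{equation}

  The sequence $\Phi$ is constant on each window $I$. We claim that
  $V_I(a^+)\geq N\Phi|_I$. Let $z$ be the current point.
  \begin{itemize}
  \item If $I\subset\mathcal G$, then $a^+$ is within
    $\gamma/2+\beta\leq\gamma$ of $a(z)$ on $I$. The claim follows from
    $\gamma$-flexibility.
  \item If $I\subset\mathcal S$, then $a^+$ is within $\beta\leq\gamma'$ of
    $a(z)$ on $I$. The claim follows from $\gamma'$-flexibility.
  \item On the other windows $\Phi=0$, and the gain is non-negative.
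  \end{itemize}

  By the claim and \eqref{eq:demand}, Proposition~\ref{pro:tracking} gives a
  sequence $\overline u$ with
  \begin{displaymath}
    D^2\overline u\leq g(\overline u)+a^+,\qquad
    Y^+\leq\overline u\leq Y^++C_2.
  \end{displaymath}
  Since $\eps C_2\leq\beta/2$, we have $a^+\leq-\eps\overline u$. So
  $\overline u$ is a supersolution of \eqref{eq:web-eps}.

  The same argument applies to $-Y^-$ and $\check g$, using $V^-_I$. After
  reflection it gives a subsolution $\underline u$ of \eqref{eq:web-eps}
  with $Y^--C_2\leq\underline u\leq Y^-$.

  By Proposition~\ref{pro:perron} there is a solution $x$ between
  $\underline u$ and $\overline u$. During the $k$-th epoch the current
  point lies in $Q_k$, and therefore
  \begin{displaymath}
    \abs{\eps x_n-\scprod{\chi_k}{e(t_n)}}
    \leq\sqrt2\,\varrho+\gamma/2+\beta\leq2\varrho.\qedhere
  \end{displaymath}
\end{proof}

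\subsection{The shadowing theorem}

It remains to pass from the first coordinate to the whole phase space.

\begin{theorem}
  \label{thm:main}
  Let $g$ be a $1$-periodic $C^1$ function with zero mean, not identically
  zero, and let $\rho>0$. There are $c>0$ and $\alpha_0>0$ such that the
  following holds for every $\alpha\in(0,\alpha_0)$. For any sequence
  $(\zeta_n)_{n\in\Z}$ in $\R^2$ with
  $\norm{\zeta_{n+1}-\zeta_n}\leq c/\alpha$, there is $z\in\R^2$ such that
  \begin{displaymath}
    \norm{W^n(z)-R_\alpha^n\zeta_n}\leq\frac{\rho}{\alpha^2},
    \quad\forall n\in\Z.
  \end{displaymath}
\end{theorem}

\begin{proof}
  Choose $\varrho\in(0,1/2]$ with $4(7+4B)\sqrt\varrho\leq\rho$. Take $c_0$
  and $\alpha_0\leq\sqrt\varrho$ from Theorem~\ref{thm:scalar}, and put
  $c:=c_0/4$.

  Let $n_k$ be the first index of the $k$-th epoch, and set
  $\chi_k:=\eps\zeta_{n_k}$. Since $n_{k+1}-n_k\leq4/\alpha$, we have
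  $\norm{\eps\zeta_n-\chi_k}\leq c_0$ for $n_k\leq n\leq n_{k+1}$. So
  Theorem~\ref{thm:scalar} gives an orbit $W^n(z)$ whose first coordinates
  satisfy
  \begin{equation}
    \label{eq:first-coordinate}
    \eps\abs{x_n-\scprod{\zeta_n}{e(t_n)}}\leq3\varrho,
    \quad\forall n\in\Z.
  \end{equation}

  Let $d_n:=\eps(\omega_n-\zeta_n)$, with $\omega_n$ as in
  \S\ref{sec:frame}. By \eqref{eq:first-coordinate},
  $\abs{\scprod{d_n}{e(t_n)}}\leq3\varrho$. Choose $m\in\N$ with
  $\sqrt\varrho\leq m\alpha\leq2\sqrt\varrho$. From \eqref{eq:duhamel}, and
  from \eqref{eq:first-coordinate} at time $n+m$, we get
  \begin{displaymath}
    \abs{\scprod{d_n}{e(t_{n+m})}}
    \leq3\varrho+\eps\norm{\zeta_{n+m}-\zeta_n}+\eps Bm^2
    \leq(4+4B)\varrho.
  \end{displaymath}
  The vectors $e(t_n)$ and $e(t_{n+m})$ make an angle $m\alpha$, and
  $\sin(m\alpha)\geq\sqrt\varrho/2$. Hence
  $\norm{d_n}\leq2(7+4B)\sqrt\varrho\leq\rho/2$. Since
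  $\eps\geq\alpha^2/2$, the theorem follows.
\end{proof}

\begin{corollary}
  \label{cor:unbounded}
  In the setting of Theorem~\ref{thm:main}, the following hold for every
  $\alpha\in(0,\alpha_0)$:
  \begin{enumerate}[(i)]
  \item every closed disc of radius $\rho/\alpha^2$ contains a point $z$
    such that $\norm{W^n(z)}/\abs{n}\to c/\alpha$ as $n\to\pm\infty$;
  \item no $W$-invariant Jordan curve surrounds such a disc;
  \item for every sequence $r_n\geq0$ with
    $\abs{r_{n+1}-r_n}\leq c/\alpha$, some orbit satisfies
    $\abs{\,\norm{W^n(z)}-r_n}\leq\rho/\alpha^2$ for all $n\in\Z$.
  \end{enumerate}
  In particular, for each Chirikov parameter $\kappa\neq0$, the web map
  with $\alpha=2\pi/q$ has unbounded orbits for all sufficiently large $q$.
\end{corollary}

\begin{proof}
  For (i), take $\zeta_n:=\zeta_0+(nc/\alpha,0)$, where $\zeta_0$ is the
  centre of the disc. Item (ii) follows, because the bounded domain enclosed
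  by an invariant Jordan curve is invariant. For (iii), take
  $\zeta_n:=(r_n,0)$.
\end{proof}

\begin{remark}
  Item (iii) provides orbits that escape arbitrarily slowly, and unbounded
  orbits that return infinitely often to a fixed bounded set.
\end{remark}

\begin{remark}
  If $g$ is odd, the substitution $x_n\mapsto(-1)^nx_n$ turns \eqref{eq:web}
  into the same equation for $\pi-\alpha$ and $-g$. So the classical web map
  with $\kappa\neq0$ also has unbounded orbits for all $\alpha<\pi$ close
  enough to $\pi$.
\end{remark}

\end{document}
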